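\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ag}{\mathrm{AG}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\lo}{\mathrm{log}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\PR}{\mathbf{PR}}

\title{Resolving Distributed Knowledge\\ When Not Everyone Is Watching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
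\maketitle

\begin{abstract}
A group \emph{resolves} its distributed knowledge when its members pool all their information. {\AA}gotnes and W\'ang studied resolution on the assumption that everybody sees the group meet. In this paper each event has an arbitrary \emph{audience}, and agents outside it cannot tell that anything has happened. We identify one pattern of audiences, the \emph{hidden path}, that governs the resulting logics. If there is no hidden path, we determine exactly what is common knowledge after any sequence of events, and the logic of distributed knowledge, common knowledge and iterated resolution is decidable. This holds even with atoms for regular properties of what each agent has seen. If there is a hidden path and each event comes in two variants, the logic with these atoms has no recursive axiomatization. For a suitable choice of audiences, distributed knowledge and resolution alone already have none. Finally, for every mixture of private meetings and public events we give a finite, sound and complete axiomatization. This answers two questions of Balbiani, van Ditmarsch and Lerouvillois about asynchronous resolution.
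\end{abstract}

\section{Introduction}

\emph{Distributed knowledge} is what follows from the information held by the members of a group taken together. \emph{Common knowledge} is what they all know, know that they know, and so on \cite{FHMV}. Communication leads from the first towards the second. To describe this passage, {\AA}gotnes and W\'ang \cite{AW} introduced \emph{resolution operators} $R_G$, based on van Benthem's communication core \cite{vB}. The formula $R_G\phi$ says that $\phi$ holds once the members of $G$ have pooled their information. They obtained the law
\[R_GC_G\phi\lra D_GR_G\phi .\]
Their semantics assumes that each meeting is publicly observed, and they asked what happens under other assumptions about the agents outside the group.

The assumption matters. Suppose that agent 1 is known to know whether $p$, and that 1 and 2 meet. If agent 3 sees this, she knows that 2 now knows whether $p$. If meetings are secret, she cannot rule out that they have never met, or that they have met any number of times, with other meetings in between. Each knowledge operator then ranges over infinitely many histories of agents with perfect recall. In general systems of this kind, common knowledge leads to undecidability \cite{HV,vdM}.

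Two extremes have been studied. When everybody notices that an event takes place, Baltag and Smets \cite{BS} give reduction laws, using an operator for \emph{common distributed knowledge}. When only the participants notice, Balbiani, van Ditmarsch and Lerouvillois \cite{BDL} give an infinitary axiomatization for distributed knowledge and resolution. They leave open whether there is a finitary one, and whether validity at the empty history coincides with validity at all histories. They also leave common knowledge for future work.

In this paper we treat both extremes together with the cases in between, in which an event is noticed by its participants and some bystanders. The intermediate cases contain a new difficulty. Suppose that agents 1 and 2 can meet, that 3 and 4 can meet, and that agent 5 is the only bystander at both kinds of meeting. The group $\{1,2,3,4\}$ knows both sequences of meetings. Only agent 5 knows how they are interleaved. We call this a \emph{hidden path}; in general, the two ends may be linked by a chain of further events. We show that it is the only obstacle to decidability. The results are as follows.
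\begin{enumerate}
\item Without hidden paths, what is common knowledge after a history is determined by an explicit subsequence of that history, its \emph{core} (Theorem~\ref{thm:core}).
\item Every mixture of private meetings and public events has a finite complete axiomatization, with or without common knowledge (Theorem~\ref{thm:complete}). Both questions from \cite{BDL} have positive answers.
\item Allow iteration, and atoms for regular properties of the events an agent has noticed. Without hidden paths the logic is decidable. With a hidden path, and two variants of each event, it is not recursively axiomatizable (Theorem~\ref{thm:dichotomy}).
\item For one fixed choice of meetings and bystanders, the language with just distributed knowledge and resolution is not recursively axiomatizable (Theorem~\ref{thm:pure}).
\end{enumerate}

Section~\ref{sec:background} collects background. Section~\ref{sec:resolving} introduces audiences and characterizes common knowledge. Section~\ref{sec:ax} gives the axiomatizations and Section~\ref{sec:dec} the results on decidability. Related work and open questions are in Section~\ref{sec:discussion}, and two proofs are in the appendix.

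\section{Background}\label{sec:background}

Fix a countable set of propositional variables and a finite non-empty set $\ag$ of agents. A \emph{group} is a subset of $\ag$, possibly empty. A \emph{family} is a non-empty set of groups.

A \emph{model} $\M=(S,\sim,V)$ consists of a non-empty set of states, an equivalence relation $\sim_i$ for each agent, and a valuation. For a group $B$ let ${\sim_B}=\bigcap_{i\in B}\sim_i$, so that $\sim_\emptyset$ is universal. For a family $\B$ let $\sim_\B$ be the transitive closure of $\bigcup_{B\in\B}\sim_B$.

\begin{definition}[Static language \cite{BS}]
Static formulas are given by $\phi::=p\mid\neg\phi\mid\phi\wedge\phi\mid C_\B\phi$, where $\B$ is a family. We put $\M,s\models C_\B\phi$ iff $\M,t\models\phi$ for all $t$ with $s\sim_\B t$.
\end{definition}

This operator covers distributed knowledge $D_B=C_{\{B\}}$, individual knowledge $K_i=D_{\{i\}}$, and common knowledge $C_G=C_{\{\{i\}\mid i\in G\}}$ for non-empty $G$.

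We also need Mazurkiewicz traces \cite{DR}. Let a finite alphabet carry a reflexive and symmetric relation of \emph{dependence}. Write $h\equiv k$ if the word $k$ arises from $h$ by repeatedly swapping adjacent independent letters. In equivalent words we identify the $j$-th occurrences of each letter. An occurrence is \emph{above} an earlier one if the two are the ends of a subsequence whose consecutive letters are dependent. We use two standard facts.
\begin{itemize}
\item[(T1)] $h\equiv k$ iff $h$ and $k$ have the same projection onto $\{e,f\}$ for all dependent $e,f$, including $e=f$. In particular, $he\equiv ke$ implies $h\equiv k$.
\item[(T2)] $eu\equiv u_1eu_2$, where $u_2$ is the subsequence of the occurrences in $u$ that are above the initial $e$, and $u_1$ is the rest of $u$.
\end{itemize}

A relation between words over two disjoint alphabets is \emph{rational} if it consists of the pairs of projections of the words of some regular language. Post's correspondence problem reduces to non-universality of rational relations over two binary alphabets \cite{FR,Ber}. So universality is $\Pi^0_1$-hard.

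\section{Resolving Distributed Knowledge Before an Audience}\label{sec:resolving}

An event must specify who notices it and who obtains whose information. For the second part we use reading maps, as in \cite{BS}.

\begin{definition}[Events]
An \emph{event} $e$ has a non-empty \emph{audience} $W_e\subseteq\ag$. It assigns to each $i\in W_e$ the set $e(i)$ of agents whom $i$ \emph{reads}, where $i\in e(i)\subseteq W_e$, and $j\in e(i)$ implies $e(j)\subseteq e(i)$. These sets are the \emph{parties} of $e$.

A \emph{signature} $\Sigma$ is a finite set of events. Distinct events may have the same audience and reading map, like two meetings that differ only in their venue. They are then called \emph{twins}.
\end{definition}

For $i\notin W_e$ put $e(i)=\{i\}$. Let $e(B)=\bigcup_{i\in B}e(i)$ and $e(\B)=\{e(B)\mid B\in\B\}$, and note that $e(e(B))=e(B)$. A group \emph{notices} $e$ if it meets $W_e$. A family notices $e$ if all its members do. A group or family that does not notice $e$ \emph{misses} it. Two events are dependent if their audiences intersect.

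The main example is \emph{resolution by $G$ with bystanders $O$}, where $O\cap G=\emptyset$. Its audience is $G\cup O$, members of $G$ read $G$, and bystanders read only themselves. If $O=\emptyset$, it is a \emph{private meeting}. Any event with audience $\ag$ is \emph{public}.

Fix a signature $\Sigma$. A \emph{history} is a word over $\Sigma$, and a \emph{point} of a model is a pair $x=(s,h)$ of a state and a history. We write $xe$ for $(s,he)$. The \emph{view} of agent $i$ records everything she has learned:
\[
v_i(s,\eps)=(i,[s]_{\sim_i}),\qquad
v_i(xe)=\begin{cases}\big(i,e,(v_j(x))_{j\in e(i)}\big),&i\in W_e,\\ v_i(x),&i\notin W_e.\end{cases}
\]
Put $x\approx_i y$ iff $v_i(x)=v_i(y)$. Define $\approx_B$ and $\approx_\B$ from these relations as before. Then
\begin{equation}\label{eq:step}
x\approx_{e(\B)}y\ \text{ implies }\ xe\approx_\B ye,\qquad\text{and}\qquad xe\approx_\B x\ \text{ if $\B$ misses $e$.}
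\end{equation}
The \emph{log} $\lo_i(h)$ is the subsequence of the events in $h$ that $i$ notices. It can be read off her view.

\begin{definition}[Languages]
The language $\La$ is given by
\[\phi::=p\mid\neg\phi\mid\phi\wedge\phi\mid C_\B\phi\mid R_e\phi\qquad(e\in\Sigma).\]
The language $\La^+$ also has atoms $(\lo_i\in L)$ and operators $R_L$, for regular $L\subseteq\Sigma^*$ given by finite automata. The non-Boolean truth conditions are:
\[
\begin{array}{lll}
\M,s,h\models p&\text{iff}&s\in V(p)\\
\M,s,h\models(\lo_i\in L)&\text{iff}&\lo_i(h)\in L\\
\M,s,h\models C_\B\phi&\text{iff}&\M,t,k\models\phi\text{ whenever }(s,h)\approx_\B(t,k)\\
\M,s,h\models R_e\phi&\text{iff}&\M,s,he\models\phi\\
\M,s,h\models R_L\phi&\text{iff}&\M,s,hu\models\phi\text{ for all }u\in L.
\end{array}
\]
A formula is \emph{valid} if it holds at all points of all models, and \emph{initially valid} if it holds at all points with empty history. We write $R_{e_1\cdots e_n}$ for $R_{e_1}\cdots R_{e_n}$.
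\end{definition}

A log atom states a fact that an agent with finite memory can keep track of, such as ``my last meeting was with $j$''. The notation $\M,s\models\theta$, without a history, always refers to the static semantics.

If $\Sigma$ consists of all public resolutions, then truth at the empty history is truth in the sense of \cite{AW} for the formulas of that paper. If $\Sigma$ consists of all private meetings, we obtain the semantics of \cite{BDL}. Indeed, their relation on histories is equality of views with the initial classes erased, and their relation on states compares those classes.

Swapping adjacent independent events changes no view. By induction on formulas, $(s,h)$ and $(s,k)$ therefore satisfy the same formulas whenever $h\equiv k$.

\begin{definition}[Hidden path]
A \emph{hidden path} in $\Sigma$ is a sequence of events $e_0,\dots,e_m$ with $m\geq1$ such that
\begin{itemize}
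\item consecutive events are dependent,
\item some party $P$ of $e_0$ misses all of $e_1,\dots,e_m$, and
\item some party $Q$ of $e_m$ misses all of $e_0,\dots,e_{m-1}$.
\end{itemize}
\end{definition}

Once $e_0,e_m,P,Q$ are chosen, this is a question of graph connectivity. So the existence of a hidden path can be tested in polynomial time.

\begin{example}\label{ex:paths}
A private meeting cannot be an end of a hidden path, since its only party is its whole audience. Moreover, the two ends have incomparable audiences. So a signature has no hidden path if the audiences of its non-private events form a chain under inclusion. This covers all mixtures of private meetings and public events.

The one-way call $i\to j$ has audience $\{i,j\}$; agent $j$ reads both agents and $i$ reads only herself. The calls $1\to3$ and $2\to3$ form a hidden path. The calls along a directed ring contain none, since deleting the two senders separates the two receivers.
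\end{example}

\subsection{Cores and Sources}

We read a history backwards and keep the events that have become known to every group in a family.

\begin{definition}[Core and source]
Let $\core_\B(\eps)=\eps$ and $\src_\B(\eps)=\B$, and
\[
\begin{array}{lll}
\core_\B(he)=\core_{e(\B)}(h)\,e,&\src_\B(he)=\src_{e(\B)}(h),&\text{if $\B$ notices $e$},\\[.5ex]
\core_\B(he)=\core_\B(h),&\src_\B(he)=\src_\B(h),&\text{if $\B$ misses $e$}.
\end{array}
\]
\end{definition}

Thus the displayed occurrence in $h_1eh_2$ belongs to the core iff $\src_\B(h_2)$ notices $e$. For $\B=\{B\}$ we write $\core_B$, and we regard $\src_B(h)$ as a group. It is the set of agents whose initial information has reached $B$. This special case is the function $\delta$ of \cite{AW} and the function \textsf{see} of \cite{BDL}.

\begin{lemma}\label{lem:basic}
The following hold in every signature.
\begin{enumerate}
\item $h$ and $\core_\B(h)$ have the same $\B$-core and the same $\B$-source.
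\item If $h\equiv k$, then the same occurrences belong to the $\B$-cores of $h$ and $k$, the cores are equivalent, and the sources are equal.
\item If $B$ includes a member of $\B$, then $\core_\B(\core_B(h))=\core_\B(h)$, and $\src_B(h)$ includes a member of $\src_\B(h)$.
\item If $s\sim_{\src_\B(h)}t$, then $(s,h)\approx_\B(t,\core_\B(h))$.
\item The views that occur as subterms of the views $v_i(s,h)$, $i\in B$, are exactly the $v_j(s,h_1)$ with $h=h_1h_2$ and $j\in\src_B(h_2)$. Hence $(s,h)\approx_B(t,k)$ implies $s\sim_{\src_B(h)}t$.
\end{enumerate}
\end{lemma}
\begin{proof}
See the appendix.
\end{proof}

By (1) and (2), histories with equivalent cores have equal sources. By (4) and (5), for propositional $\beta$ we have
\begin{equation}\label{eq:facts}
\M,s,h\models D_B\beta\quad\text{iff}\quad\M,s\models D_{\src_B(h)}\beta .
\end{equation}

\subsection{Common Knowledge}

\begin{theorem}[Core theorem]\label{thm:core}
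If $\Sigma$ has no hidden path, then
\[(s,h)\approx_\B(t,k)\quad\text{iff}\quad\core_\B(h)\equiv\core_\B(k)\ \text{ and }\ s\sim_{\src_\B(h)}t .\]
\end{theorem}
\begin{proof}
From right to left, Lemma~\ref{lem:basic}(4) and the invariance of views under $\equiv$ give
\[(s,h)\approx_\B(t,\core_\B(h))\approx_\B(t,\core_\B(k))\approx_\B(t,k).\]

For the converse, we first show that $(s,h)\approx_B(t,k)$ implies $\core_B(h)\equiv\core_B(k)$ for a single group $B$. By Lemma~\ref{lem:basic}(1,4) we may assume that $h$ and $k$ are their own $B$-cores.

Consider the $n$-th occurrence of an event $f$ in $h$, say $h=h_1fh_2$. It belongs to the core, so there is an $i\in\src_B(h_2)\cap W_f$. By Lemma~\ref{lem:basic}(5), $v_i(s,h_1f)$ is a subterm of the views of $B$ at $(s,h)$, and hence at $(t,k)$. So it equals $v_i(t,k_1f)$ for some prefix $k_1f$ of $k$. It follows that $\lo_j(h_1)=\lo_j(k_1)$ for all $j\in f(i)$. Hence every event noticed by the party $f(i)$ occurs equally often in $h_1$ and $k_1$. This applies to $f$ itself, so $k_1f$ ends with the $n$-th occurrence of $f$ in $k$. By symmetry, every event occurs equally often in $h$ and $k$.

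Now let $e\neq f$ be dependent. They do not form a hidden path, so, after exchanging them if necessary, every party of $f$ notices $e$. By the previous paragraph the $n$-th $f$ is preceded by equally many $e$'s in $h$ and in $k$, for every $n$. So the projections onto $\{e,f\}$ agree, and $h\equiv k$ by (T1).

Finally, let $(s,h)\approx_B(t,k)$ for some $B\in\B$, with $h,k$ arbitrary. Lemma~\ref{lem:basic}(2,3) gives
\[\core_\B(h)=\core_\B(\core_B(h))\equiv\core_\B(\core_B(k))=\core_\B(k),\]
and Lemma~\ref{lem:basic}(3,5) gives $s\sim_{\src_\B(h)}t$. The $\B$-source is constant along any chain of such steps, so the conclusion extends to $\approx_\B$.
\end{proof}

In particular, a propositional fact $\beta$ is commonly known by $\B$ after $h$ iff $C_{\src_\B(h)}\beta$ holds in the initial model.

\section{Axiomatizations}\label{sec:ax}

In this section every event of $\Sigma$ is a private meeting or is public. By Example~\ref{ex:paths}, the core theorem applies.

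We treat several languages at once. A set $\F$ of families is \emph{admissible} if, for every $\B\in\F$, it contains $\{B\}$ for all $B\in\B$, and $e(\B)$ for all $e$ that $\B$ notices. Let $\La(\F)$ be the fragment of $\La$ that uses only families from $\F$.

The set of all families is admissible, and so is the set of all $\{B\}$. If all events are private meetings, the families for ordinary distributed and common knowledge also form an admissible set. The reason is that $\{\{i\}\mid i\in H\}$ notices the meeting of $G$ only if $H\subseteq G$, and is then sent to $\{G\}$.

Fix an admissible $\F$. The system $\PR$ consists of the instances in $\La(\F)$ of the finitely many schemata and rules in Figure~\ref{fig:pr}. For distributed knowledge and private meetings, (R1) and (R2) are noted in \cite{BDL}. The induction axiom (R3) takes the place of their infinitary rule. If all events are public, then for families of non-empty groups (R2) and (R3) amount to the reduction law of \cite{BS}.

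\begin{figure}[ht]
\centering
\fbox{\begin{tabular}{ll}
(PC)&tautologies and modus ponens\\
(S5)&the S5 axioms and necessitation for every $C_\B$\\
(M)&$C_\B\phi\to D_B\phi$, if $B$ includes a member of $\B$\\
(CI)&$C_\B(\phi\to\bigwedge_{B\in\B}D_B\phi)\to(\phi\to C_\B\phi)$\\[.7ex]
(RB)&$R_ep\lra p$,\quad $R_e\neg\phi\lra\neg R_e\phi$,\quad $R_e(\phi\wedge\psi)\lra R_e\phi\wedge R_e\psi$\\
(N$_R$)&from $\phi$ infer $R_e\phi$\\
(RS)&$R_eR_f\phi\lra R_fR_e\phi$, if $W_e\cap W_f=\emptyset$\\[.7ex]
(R1)&$R_eC_\B\phi\lra C_\B\phi$, if $\B$ misses $e$\\
(R2)&$R_eC_\B\phi\to C_{e(\B)}R_e\phi$, if $\B$ notices $e$\\
(R3)&$C_{e(\B)}R_e\phi\wedge R_eC_\B(\phi\to\bigwedge_{g\in U_\B}R_g\phi)\to R_eC_\B\phi$, if $\B$ notices $e$
\end{tabular}}
\caption{Axiomatization $\PR$. Here $U_\B$ is the set of events that $\B$ misses.}
\label{fig:pr}
\end{figure}

\subsection{Soundness}

\begin{lemma}\label{lem:cut}
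Suppose that $\B$ notices $e$ and $(s,he)\approx_\B(t,k)$. Then $k\equiv k'eu$ for some $k'$ and some $u\in U_\B^*$ such that $(s,h)\approx_{e(\B)}(t,k')$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:core}, $\core_\B(k)\equiv\core_{e(\B)}(h)\,e$. Fix the last core occurrence of $e$ in $k$. By (T1), all later core occurrences are independent of $e$.

We claim that no core occurrence is above the fixed $e$. Otherwise let $f$ be the leftmost one. Since $f$ is independent of $e$, it is not public, so it is a private meeting. For the same reason there is an occurrence $g$ strictly between $e$ and $f$ that is above $e$ and dependent on $f$. As $f$ is a private meeting in the core, every member of $\src_\B(z)$ includes $W_f$ whenever $z$ is a suffix of $k$ containing this occurrence. So $g$ is in the core too, contrary to the choice of $f$.

By (T2), $k\equiv k'eu$, where $u$ consists of the occurrences above $e$. By Lemma~\ref{lem:basic}(2), none of them is in the core of $k'eu$. Reading $u$ backwards, we see that $u\in U_\B^*$. Hence
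\[\core_{e(\B)}(k')\,e=\core_\B(k'eu)\equiv\core_{e(\B)}(h)\,e .\]
Cancel $e$. Since $s$ and $t$ are related by $\src_\B(he)=\src_{e(\B)}(h)$, Theorem~\ref{thm:core} gives $(s,h)\approx_{e(\B)}(t,k')$.
\end{proof}

\begin{corollary}[Soundness]
Every theorem of $\PR$ is valid.
\end{corollary}
\begin{proof}
(R1) and (R2) follow from \eqref{eq:step}, and (RS) from invariance under $\equiv$. For (R3), suppose its antecedent holds at $(s,h)$, and let $(s,he)\approx_\B(t,k)$. Take $k'$ and $u$ from Lemma~\ref{lem:cut}. The first conjunct makes $\phi$ true at $(t,k'e)$. By \eqref{eq:step}, $(s,he)\approx_\B(t,k'eu')$ for every prefix $u'$ of $u$. So the second conjunct carries $\phi$ along $u$. Thus $\phi$ holds at $(t,k'eu)$, and hence at $(t,k)$. The other axioms and rules are standard.
\end{proof}

\subsection{Completeness}

\paragraph{Reduction.}
Fix a finite non-empty set of variables. Let $F_d$ be the set of formulas of $\La(\F)$ in these variables that contain no $R_e$ and have modal depth at most $d$. Replacement of provable equivalents is admissible, by (S5), (RB) and (N$_R$). So $F_d$ is finite up to provable equivalence.

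Suppose that every member of a possibly infinite set $X$ of formulas is provably equivalent to a member of $F_d$. We then write $\bigwedge X$ for a finite conjunction of representatives in $F_d$, one for each equivalence class that meets $X$.

\begin{lemma}[Reduction]\label{lem:reduction}
Let $\psi\in F_d$, $h\in\Sigma^*$ and $\B\in\F$.
\begin{enumerate}
\item[(a)] $R_h\psi$ is provably equivalent to a member of $F_d$.
\item[(b)] $\vdash R_hC_\B\psi\lra C_{\src_\B(h)}\bigwedge\{R_k\psi\mid\core_\B(k)\equiv\core_\B(h)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (RB), (a) holds for $d=0$, and (b) for $d$ implies (a) for $d+1$. So we assume (a) for $d$ and prove (b) for $d$.

Let $\psi^*=\bigwedge\{R_u\psi\mid u\in U_\B^*\}$. Then $\vdash\psi^*\to\psi$. Also $\vdash\psi^*\to R_g\psi^*$ for $g\in U_\B$, since $R_g\psi^*$ is equivalent to a finite conjunction of formulas $R_{gu}\psi$. For $u\in U_\B^*$, (R1) gives $\vdash C_\B\psi\to R_uC_\B\psi$, and so $\vdash C_\B\psi\to R_u\psi$. Hence, by (S5),
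\begin{equation}\label{eq:star}
\vdash C_\B\psi\lra C_\B\psi^* .
\end{equation}
For $\phi=\psi^*$, the second conjunct in (R3) is provable by necessitation. So if $\B$ notices $e$, then \eqref{eq:star}, (R2) and (R3) give
\begin{equation}\label{eq:red}
\vdash R_eC_\B\psi\lra C_{e(\B)}R_e\psi^* .
\end{equation}

We next prove (b) with $=$ in place of $\equiv$. We use induction on $h$, for all $\B\in\F$ and $\psi\in F_d$ at once. The case $h=\eps$ is \eqref{eq:star}. Let $h=h'e$. If $\B$ misses $e$, use (R1) and the induction hypothesis. Otherwise use \eqref{eq:red}, and apply the induction hypothesis to $h'$, $e(\B)$ and a member of $F_d$ equivalent to $R_e\psi^*$. This gives
\[\vdash R_hC_\B\psi\lra C_{\src_\B(h)}\bigwedge\{R_{k'eu}\psi\mid\core_{e(\B)}(k')=\core_{e(\B)}(h'),\ u\in U_\B^*\}.\]
These words $k'eu$ are exactly the histories with the same $\B$-core as $h$.

It follows that $\vdash R_kC_\B\psi\lra R_{\core_\B(k)}C_\B\psi$ for every $k$. So if $\core_\B(k)\equiv\core_\B(h)$, then by (RS) the formula $R_hC_\B\psi$ is provably equivalent to $R_kC_\B\psi$, which implies $C_{\src_\B(h)}R_k\psi$. This proves (b) from left to right. The other direction follows from the version with $=$.
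\end{proof}

\paragraph{Finite canonical models.}
There are finitely many maximal consistent subsets $\Gamma$ of $F_d$. We write $\underline\Gamma$ for $\bigwedge\Gamma$, and $\Gamma\vdash\phi$ for $\vdash\underline\Gamma\to\phi$. The next lemma combines the usual pseudo model argument \cite{AW,BS} with a form of the copying method \cite{PT}, carried out here by additive secret sharing.

\begin{lemma}\label{lem:canonical}
Let $\alpha\in F_d$ be consistent. There is a finite model $\M$, with a maximal consistent $\Gamma_s\subseteq F_d$ for each state $s$, such that some $\Gamma_s$ contains $\alpha$, $V(p)=\{s\mid p\in\Gamma_s\}$, and for all $C_\B\chi\in F_d$,
\[C_\B\chi\in\Gamma_s\quad\text{iff}\quad\chi\in\Gamma_t\text{ for all $t$ with }s\sim_\B t .\]
\end{lemma}
\begin{proof}
Put $\Gamma\simeq_B\Delta$ if $\Gamma$ and $\Delta$ agree on all $C_\Cc\xi\in F_d$ for which $B$ includes a member of $\Cc$. These are equivalence relations, and they become finer as $B$ grows. Given $\Gamma$ and $\B$, call $\Delta$ \emph{reachable} if it is linked to $\Gamma$ by steps $\simeq_B$ with $B\in\B$.

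If $C_\B\chi\in\Gamma$, then every reachable set contains $C_\B\chi$, and so contains $\chi$. Conversely, suppose that every reachable set contains $\chi$. Let $\lambda$ be the disjunction of the $\underline\Delta$ with $\Delta$ reachable, and let $B\in\B$. If $\Delta$ is reachable and $\Theta$ is not, then some $\zeta\in\Delta\setminus\Theta$ has the form $C_\Cc\xi$ or $\neg C_\Cc\xi$, where $B$ includes a member of $\Cc$. By (S5) and (M), $\vdash\zeta\to D_B\zeta$, so $\vdash\underline\Delta\to D_B\neg\underline\Theta$. The disjunction of all $\underline\Theta$, reachable or not, is provable. Hence $\vdash\lambda\to D_B\lambda$, and (CI) gives $\vdash\lambda\to C_\B\lambda$. Since $\vdash\lambda\to\chi$, we get $C_\B\chi\in\Gamma$.

Let $N$ be the $\simeq_\emptyset$-class of a set containing $\alpha$, and let $n=|N|$. For each non-empty $B$, choose $c_B:N\to\mathbb Z_n$ with kernel $\simeq_B$. A state $s$ consists of a set $\Gamma_s\in N$ and numbers $s_{B,i}\in\mathbb Z_n$, for $i\in B\subseteq\ag$, such that
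\[\textstyle\sum_{i\in B}s_{B,i}=c_B(\Gamma_s)\quad\text{for every non-empty }B .\]
Put $s\sim_it$ iff $s_{B,i}=t_{B,i}$ for all $B\ni i$.

Then $s\sim_Bt$ implies $\Gamma_s\simeq_B\Gamma_t$. Conversely, let $\Gamma_s\simeq_B\Delta$, and replace $\Gamma_s$ by $\Delta$ in $s$. The equations for the groups $B'\subseteq B$ still hold. Each other equation can be restored by changing one number $s_{B',i}$ with $i\in B'\setminus B$. The result is a state $t\sim_Bs$ with $\Gamma_t=\Delta$. So the sets $\Gamma_t$ with $s\sim_\B t$ are exactly those reachable from $\Gamma_s$.
\end{proof}

\begin{lemma}[Truth]\label{lem:truth}
In this model, $\M,s,h\models\phi$ iff $\Gamma_s\vdash R_h\phi$, for all $\phi\in F_d$ and all points $(s,h)$.
\end{lemma}
\begin{proof}
We use induction on $\phi$. By Lemma~\ref{lem:reduction}(a), $\Gamma_s$ decides each $R_h\phi$. So the atomic and Boolean cases follow from (RB).

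Let $\phi=C_\B\psi$ and $\Cc=\src_\B(h)$, and let $\chi\in F_{d-1}$ be the conjunction in Lemma~\ref{lem:reduction}(b). By Theorem~\ref{thm:core} and the induction hypothesis, $\phi$ holds at $(s,h)$ iff $\Gamma_t\vdash R_k\psi$ for all $t\sim_\Cc s$ and all $k$ with $\core_\B(k)\equiv\core_\B(h)$. This says that $\chi\in\Gamma_t$ for all $t\sim_\Cc s$. By Lemma~\ref{lem:canonical}, that holds iff $C_\Cc\chi\in\Gamma_s$. By Lemma~\ref{lem:reduction}(b), the latter holds iff $\Gamma_s\vdash R_h\phi$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Let every event of $\Sigma$ be a private meeting or public, and let $\F$ be admissible. For $\phi\in\La(\F)$ the following are equivalent: $\phi$ is provable in $\PR$; $\phi$ is valid; $\phi$ is initially valid; $\phi$ is initially valid on finite models.
\end{theorem}
\begin{proof}
Each condition implies the next. Suppose $\phi$ is not provable. Applying Lemma~\ref{lem:reduction}(a) from the inside out, we find a consistent $\alpha$ in some $F_d$ that is provably equivalent to $\neg\phi$. By Lemmas~\ref{lem:canonical} and~\ref{lem:truth}, $\alpha$ holds at a point $(s,\eps)$ of a finite model. By soundness, $\phi$ fails there.
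\end{proof}

\begin{corollary}
The logic of asynchronous resolution of \cite{BDL} has a finite axiomatization, and its two notions of validity coincide. The same holds when common knowledge is added.
\end{corollary}
\begin{proof}
Let $\Sigma$ consist of all private meetings. In \cite{BDL} the empty group may also meet. Deleting those meetings from a history changes no view, so they are covered by the extra axiom $R_\emptyset\phi\lra\phi$.
\end{proof}

For $\Sigma=\emptyset$, the theorem gives a finite axiomatization and the finite model property for the static language. So static validity is decidable, as is known from \cite{BS}.

\section{Decidability}\label{sec:dec}

We return to arbitrary signatures, and to the language $\La^+$.

\subsection{Signatures Without Hidden Paths}

The closure of a regular language under $\equiv$ need not be regular. The next proof shows that, without hidden paths, the cores of a regular $\equiv$-closed language have finite rank in the sense of Hashiguchi \cite{Has}. Its last part is the usual argument that finite rank gives regularity.

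\begin{lemma}\label{lem:regular}
Suppose $\Sigma$ has no hidden path, and let $L\subseteq\Sigma^*$ be regular and closed under $\equiv$. Then
\[\{h\mid\core_\B(h)\equiv\core_\B(k)\text{ for some }k\in L\}\]
is regular, and an automaton for it can be computed.
\end{lemma}
\begin{proof}
The map $\core_\B$ is computed by a finite transducer that reads backwards and whose states are families. So $N=\core_\B(L)$ is effectively regular. The set in question is the preimage of the $\equiv$-closure $[N]$ of $N$, so it suffices to treat $[N]$. Let $r=|\B|\cdot|\ag|$.

\medskip\noindent\emph{Claim.} If $xy\in[N]$, then $N$ contains a word $x_0y_0\cdots x_ry_r$ such that $x\equiv x_0\cdots x_r$, $y\equiv y_0\cdots y_r$, and the letters of $y_i$ are independent of those of $x_j$ whenever $i<j$.

\medskip
Take $k\in L$ with $\core_\B(k)\equiv xy$. Colour a core occurrence of $k$ red if it corresponds to an occurrence in $x$, and blue otherwise. By (T1), the red subsequence is equivalent to $x$, the blue one is equivalent to $y$, and a blue occurrence is independent of every later red one. By Lemma~\ref{lem:basic}(2), we may replace $k$ by any equivalent word and keep the colours. Choose one with the fewest pairs consisting of a blue occurrence and a later red one. It suffices to show that its core changes from blue to red at most $r$ times.

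Such a change is a factor $euf$ of $k$, where $e$ is blue, $f$ is red and $u$ contains no core occurrence. Here $f$ is above $e$. Otherwise (T2) would let us exchange $e$ and $f$ while keeping the order of all other core occurrences, contrary to minimality.

Let $\Cc$ be the $\B$-source of the suffix of $k$ that begins with this $f$. Then $\Cc$ notices $f$ and $e$, and misses every letter of $u$. Moreover, $f(C)=C$ for all $C\in\Cc$.

Suppose that also $e(C)=C$ for all $C\in\Cc$. Take a shortest sequence of events $e=e_0,\dots,e_m=f$ whose consecutive terms are dependent and whose inner terms are missed by $\Cc$. One exists because $f$ is above $e$, and $m\geq2$ because $e$ and $f$ are independent. By minimality, $e_0$ is independent of $e_2,\dots,e_m$, and $e_m$ is independent of $e_0,\dots,e_{m-2}$. Some $C\in\Cc$ misses $e_1$. Since $C$ notices $e$ and $e(C)=C$, it includes a party $P$ of $e$. Then $P$ misses all of $e_1,\dots,e_m$. In the same way, a member of $\Cc$ that misses $e_{m-1}$ includes a party $Q$ of $f$, and $Q$ misses all of $e_0,\dots,e_{m-1}$. This is a hidden path, a contradiction.

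So at each change, the blue event strictly enlarges some group in the backward computation of the source. Following a member of $\B$ through that computation, we see that it can be enlarged at most $|\ag|$ times. This proves the claim.

\medskip
Let $\eta$ be a morphism from $\Sigma^*$ to a finite monoid $H$ such that $\eta(z)$ determines both the set of letters of $z$ and whether $z\in N$. The \emph{type} of $x$ is the set of all tuples $(\eta(x_0),\dots,\eta(x_r))$ with $x\equiv x_0\cdots x_r$.

Let $x$ and $x'$ have the same type, and let $xy\in[N]$. Take the word given by the claim, and choose $x'\equiv x'_0\cdots x'_r$ with $\eta(x'_j)=\eta(x_j)$. Then $x'_0y_0\cdots x'_ry_r$ lies in $N$ and is equivalent to $x'y$. So $x'y\in[N]$. By the Myhill--Nerode theorem, $[N]$ has a deterministic automaton with at most $n=2^{|H|^{r+1}}$ states. Membership in $[N]$ is decidable, as $\equiv$-classes are finite. So the automaton can be found by testing all words of length at most $2n$.
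\end{proof}

\begin{proposition}[Normal form]\label{prop:normal}
Suppose $\Sigma$ has no hidden path. From $\phi\in\La^+$ one can compute a partition of $\Sigma^*$ into non-empty regular $\equiv$-closed sets $L_1,\dots,L_n$, and static formulas $\theta_1,\dots,\theta_n$, such that for all $\M$, $s$ and $h\in L_j$,
\[\M,s,h\models\phi\quad\text{iff}\quad\M,s\models\theta_j .\]
\end{proposition}
\begin{proof}
We use induction on $\phi$, discarding empty cells. For $p$, take one cell with the formula $p$. For a log atom, take the histories that satisfy it with $\top$, and the others with $\bot$. Boolean connectives are handled by common refinement.

Now let $(L_j,\theta_j)_j$ be given for $\psi$. For $R_L\psi$, which covers $R_e\psi$, classify $h$ by the set $J=\{j\mid hL\cap L_j\neq\emptyset\}$, and use $\bigwedge_{j\in J}\theta_j$. The cells are regular because quotients of regular languages are regular.

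For $C_\B\psi$, classify $h$ by $\Cc=\src_\B(h)$ together with
\[J=\{j\mid\core_\B(h)\equiv\core_\B(k)\text{ for some }k\in L_j\},\]
and use $C_\Cc\bigwedge_{j\in J}\theta_j$. This is correct by Theorem~\ref{thm:core}. The cells are regular by Lemma~\ref{lem:regular}, since the source is also computed by a finite automaton. In both cases the cells are closed under $\equiv$.
\end{proof}

\subsection{Signatures With Hidden Paths}

\begin{lemma}\label{lem:hard}
Suppose $\Sigma$ has a hidden path. Then some formula of $\La^+$ defines a non-regular set of histories, at every state of every model. If moreover every event has a twin, then validity in $\La^+$ is $\Pi^0_1$-hard.
\end{lemma}
\begin{proof}
Take a shortest hidden path $e_0,\dots,e_m$, with parties $P$ and $Q$. Its audiences are pairwise distinct: $P$ notices only $e_0$, $Q$ notices only $e_m$, and a repetition among the inner audiences could be cut out.

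Assume first that every event has a twin. Let $e_j^0=e_j$, let $e_j^1$ be a twin of $e_j$, and let $E$ be the set of these events. The formula $\omega=\bigwedge_{i\in\ag}(\lo_i\in E^*)$ says that the history lies in $E^*$. For $h\in E^*$, let $w_j(h)\in\{0,1\}^*$ list the superscripts of the occurrences of $e_j^0$ and $e_j^1$.

Among the events of $E$, the members of $P$ notice only $e_0^0$ and $e_0^1$, and in these they read only members of $P$. The same holds for $Q$ and $e_m^0,e_m^1$. So for $h,k\in E^*$, the relation $(s,h)\approx_{P\cup Q}(t,k)$ implies $w_0(h)=w_0(k)$ and $w_m(h)=w_m(k)$. The converse holds when $s=t$.

Let $T\subseteq\{0,1\}^*\times\{0,1\}^*$ be rational. Write it as $\{(w_{m-1}(z),w_m(z))\mid z\in N_m\}$, where $N_m$ is a regular language over $\{e_{m-1}^0,e_{m-1}^1,e_m^0,e_m^1\}$. For $1\leq j<m$, let
\[N_j=\{e_{j-1}^0e_j^0,\ e_{j-1}^1e_j^1\}^* .\]
For $1\leq j\leq m$, some agent notices both $e_{j-1}$ and $e_j$. So a log atom can say that the projection of the history onto $\{e_{j-1}^0,e_{j-1}^1,e_j^0,e_j^1\}$ lies in $N_j$. Let $\rho_T$ be the conjunction of $\omega$ and these $m$ atoms.

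If $k$ satisfies $\rho_T$, then $w_0(k)=\dots=w_{m-1}(k)$, so $(w_0(k),w_m(k))\in T$. Every pair in $T$ arises in this way: take a word of $N_m$ that represents it, and replace each $e_{m-1}^b$ by $e_0^b\cdots e_{m-1}^b$. Hence, for $h\in E^*$,
\[\M,s,h\models\neg D_{P\cup Q}\neg\rho_T\quad\text{iff}\quad(w_0(h),w_m(h))\in T .\]
So $\omega\to\neg D_{P\cup Q}\neg\rho_T$ is valid iff $T$ is universal, which is a $\Pi^0_1$-hard question.

For the first assertion, use only the superscript $0$, and take $T=\{(0^n,0^n)\mid n\geq0\}$. Then $\omega\wedge\neg D_{P\cup Q}\neg\rho_T$ defines the histories in $E^*$ with equally many occurrences of $e_0$ and $e_m$.
\end{proof}

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Consider the following conditions on a signature $\Sigma$.
\begin{enumerate}
\item $\Sigma$ has no hidden path.
\item For all $\M$, $s$ and $\phi\in\La^+$, the set $\{h\mid\M,s,h\models\phi\}$ is regular.
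\item Validity in $\La^+$ is decidable.
\item The validities of $\La^+$ are recursively enumerable.
\end{enumerate}
Conditions (1) and (2) are equivalent and imply (3) and (4). If every event has a twin, all four are equivalent. The same holds for initial validity.
\end{theorem}
\begin{proof}
Assume (1), and take the normal form of $\phi$. The set in (2) is a union of cells. The formula $\phi$ is valid iff every $\theta_j$ is statically valid. It is initially valid iff the $\theta_j$ with $\eps\in L_j$ is statically valid. Both questions are decidable.

The converses follow from Lemma~\ref{lem:hard}. For initial validity, note that $\phi$ is valid iff $R_{\Sigma^*}\phi$ is initially valid.
\end{proof}

Adding twins neither creates nor destroys hidden paths. So the theorem classifies every arrangement of audiences and reading maps, once events may carry a one-bit label.

The proof of Lemma~\ref{lem:hard} depends on log atoms. With enough agents, the properties of logs that are needed can be expressed through knowledge of initial facts.

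\begin{theorem}\label{thm:pure}
There is a finite set of agents and a signature, consisting of resolutions with bystanders, for which the valid formulas built from variables, Boolean connectives, $D_B$ with $B\neq\emptyset$, and $R_e$ are not recursively enumerable. The same holds for initial validity.
\end{theorem}
\begin{proof}
See the appendix.
\end{proof}

\section{Discussion}\label{sec:discussion}

We can now say when distributed knowledge becomes common knowledge if meetings may go unobserved. Suppose all meetings are private. For a meeting of $G$, equivalence \eqref{eq:red} reads
\[R_GC_G\phi\lra D_GR_G\bigwedge\nolimits_{u}R_u\phi ,\]
where $u$ ranges over the sequences of meetings none of which includes all of $G$. Compared with the law of \cite{AW}, the group must also know that $\phi$ will survive whatever can happen before all its members meet again. The conjunction is equivalent to a finite one.

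More generally, suppose there is no hidden path and a finite pointed model is given. Proposition~\ref{prop:normal} then computes an automaton for all the sequences of events after which a given formula is common knowledge. So one can decide whether the formula can be made common knowledge at all.

The link between common knowledge and joint events goes back to Halpern and Moses \cite{HM}. Apt, Witzel and Zvesper \cite{AWZ} study it for messages sent to groups, and Krasucki and Ramanujam \cite{KR} relate knowledge to partial orders of events. Lemma~\ref{lem:hard} rests on a known phenomenon: two observers without a common clock give rise to undecidable problems, as in Tripakis's work on joint observability \cite{Tri}. What Theorem~\ref{thm:dichotomy} adds is the exact condition under which this phenomenon survives the sharing of full information, and the fact that common knowledge causes no further undecidability. The statement resembles the information fork criterion of Finkbeiner and Schewe \cite{FS}, which concerns the synthesis of synchronous systems.

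Several questions remain. The dichotomy concerns $\La^+$, and its undecidable half assumes twins. For the smaller language $\La$, absence of hidden paths is sufficient for decidability, and Theorem~\ref{thm:pure} shows that some condition is needed. We have not located the exact boundary for $\La$, nor determined the complexity of the decidable cases. We also do not know whether every signature without hidden paths has a finite axiomatization in $\La$.

\begin{thebibliography}{99}\small
\bibitem{AW} T. {\AA}gotnes and Y. N. W\'ang. Resolving distributed knowledge. \emph{TARK 2015}, arXiv:1606.07515. Extended version in \emph{Artificial Intelligence} 252:1--21, 2017.
\bibitem{AWZ} K. R. Apt, A. Witzel and J. A. Zvesper. Common knowledge in interaction structures. \emph{TARK 2009}, arXiv:0907.0403.
\bibitem{BDL} P. Balbiani, H. van Ditmarsch and C. Lerouvillois. Resolving asynchronous distributed knowledge. \emph{AiML 2026}, arXiv:2606.31855.
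\bibitem{BS} A. Baltag and S. Smets. Learning what others know. \emph{LPAR 2020}, arXiv:2109.07255.
\bibitem{vB} J. van Benthem. \emph{Logical Dynamics of Information and Interaction}. Cambridge University Press, 2011.
\bibitem{Ber} J. Berstel. \emph{Transductions and Context-Free Languages}. Teubner, 1979.
\bibitem{DR} V. Diekert and G. Rozenberg, editors. \emph{The Book of Traces}. World Scientific, 1995.
\bibitem{FHMV} R. Fagin, J. Y. Halpern, Y. Moses and M. Y. Vardi. \emph{Reasoning About Knowledge}. MIT Press, 1995.
\bibitem{FS} B. Finkbeiner and S. Schewe. Uniform distributed synthesis. \emph{LICS 2005}.
\bibitem{FR} P. C. Fischer and A. L. Rosenberg. Multitape one-way nonwriting automata. \emph{Journal of Computer and System Sciences} 2:88--101, 1968.
\bibitem{HHHL} V. Halava, T. Harju, H. J. Hoogeboom and M. Latteux. Equality sets for recursively enumerable languages. \emph{RAIRO Theoretical Informatics and Applications} 39:661--675, 2005.
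\bibitem{HM} J. Y. Halpern and Y. Moses. Knowledge and common knowledge in a distributed environment. \emph{Journal of the ACM} 37:549--587, 1990.
\bibitem{HV} J. Y. Halpern and M. Y. Vardi. The complexity of reasoning about knowledge and time. I. Lower bounds. \emph{Journal of Computer and System Sciences} 38:195--237, 1989.
\bibitem{Has} K. Hashiguchi. Recognizable closures and submonoids of free partially commutative monoids. \emph{Theoretical Computer Science} 86:233--241, 1991.
\bibitem{KR} P. Krasucki and R. Ramanujam. Knowledge and the ordering of events in distributed systems. \emph{TARK 1994}.
\bibitem{vdM} R. van der Meyden. Common knowledge and update in finite environments. \emph{Information and Computation} 140:115--157, 1998.
\bibitem{PT} S. Passy and T. Tinchev. An essay in combinatory dynamic logic. \emph{Information and Computation} 93:263--332, 1991.
\bibitem{Tri} S. Tripakis. Undecidable problems of decentralized observation and control on regular languages. \emph{Information Processing Letters} 90:21--28, 2004.
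\end{thebibliography}

\appendix
\section{Some proofs}

\subsection*{Proof of Lemma~\ref{lem:basic}}

(1) The backward computation leaves the family unchanged at the occurrences outside the core. Deleting them therefore changes neither result.

(2) It suffices to consider one swap of adjacent independent events $e$ and $f$. For every group $C$ we have $e(C)\setminus C\subseteq W_e$. So a family $\Cc$ notices $f$ iff $e(\Cc)$ does, and symmetrically. Moreover $e(f(C))=e(C)\cup f(C)=f(e(C))$. So the two orders retain the same occurrences and pass the same family to the preceding prefix.

(3) We use induction on $h$, for all $B$ and $\B$. The case $h=\eps$ is clear. Let $h=h'e$.
\begin{itemize}
\item If $B$ misses $e$, so does $\B$. Apply the induction hypothesis to $B$ and $\B$.
\item If $\B$ notices $e$, so does $B$. Apply it to $e(B)$ and $e(\B)$.
\item If $B$ notices $e$ and $\B$ misses it, apply it to $e(B)\supseteq B$ and $\B$.
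\end{itemize}

(4) We use induction on $h$, for all $\B$. For $h=\eps$, note that $s\sim_Bt$ implies $(s,\eps)\approx_B(t,\eps)$. For $h=h'e$, use the first half of \eqref{eq:step} if $\B$ notices $e$, and the second half otherwise.

(5) The views occurring in the views of $B$ at $(s,h'e)$ are those views themselves, together with the views occurring in the views of $e(B)$ at $(s,h')$. If $B$ misses $e$, then $e(B)=B$, so $\src_B(h_2e)=\src_{e(B)}(h_2)$ in all cases. The first assertion follows by induction.

Now let $(s,h)\approx_B(t,k)$ and $j\in\src_B(h)$. Then $(j,[s]_{\sim_j})$ occurs in the views of $B$ at $(t,k)$. So it equals $(j,[t]_{\sim_j})$, and $s\sim_jt$.\qed

\subsection*{Proof of Theorem~\ref{thm:pure}}

\paragraph{An undecidable problem.}
Fix a recursively enumerable, non-recursive language $X\subseteq I^*$. By \cite{HHHL}, there are finite alphabets $\Gamma\supseteq I$ and $\Delta$, morphisms $g_1,g_2:\Gamma^*\to\Delta^*$ and a letter $d\in\Delta$ such that $X$ is the projection onto $I$ of $\{u\mid g_1(u)=d\,g_2(u)\}$. We may take $\Gamma$ and $\Delta$ disjoint.

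Consider the pairs $(u,v)$ with $v=g_1(u)=d\,g_2(u)$. Add a new separator to each of $\Gamma$ and $\Delta$, and insert it after every letter of $u$ and $v$ respectively. Call the resulting pairs \emph{good}. Neither word of a good pair has two equal adjacent letters. Moreover, $w\in X$ iff $w$ is the projection onto $I$ of the first word of some good pair.

The pairs that are not good form a rational relation. A two-tape automaton guesses that the separators are misplaced, or that one of the two equations fails, and checks its guess in one pass. So there is a finite automaton $\mathcal A$ over $\Gamma\cup\Delta$, without $\eps$-moves, that accepts some interleaving of $u$ and $v$ iff $(u,v)$ is not good. Add to $\mathcal A$ an isolated state, neither initial nor final, with a loop for every letter.

\paragraph{Patterns.}
Let $\Theta$ be the set of transitions of $\mathcal A$, and let $\Lambda=\Gamma\cup\Delta\cup\Theta\cup\{\rhd,\lhd\}$. A \emph{pattern} is a triple $(\alpha,\beta,Y)$ with $\alpha\neq\beta$ and $\alpha,\beta\in Y\subseteq\Lambda$. It \emph{occurs} in a word if $\alpha\beta$ is a factor of the projection of that word onto $Y$. Let $\Pi$ consist of the following patterns, where $\tau,\tau'\in\Theta$ and $\sigma\in\Gamma\cup\Delta$.
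\begin{itemize}
\item With $Y=\Lambda$: all $(\tau,\beta)$ where $\beta$ is neither $\tau$ nor the label of $\tau$; and all $(\alpha,\sigma)$ where $\alpha\notin\Theta\cup\{\sigma\}$.
\item With $Y=\Theta\cup\{\rhd,\lhd\}$: all $(\tau,\tau')$ where $\tau'\neq\tau$ and $\tau'$ does not start where $\tau$ ends; all $(\rhd,\tau)$ where $\tau$ does not start in an initial state; all $(\tau,\lhd)$ where $\tau$ does not end in a final state; and $(\rhd,\lhd)$ if $\mathcal A$ rejects $\eps$.
\end{itemize}
The \emph{code} of a run $\tau_1\cdots\tau_l$ on $\sigma_1\cdots\sigma_l$ is $\tau_1\sigma_1\cdots\tau_l\sigma_l$. We have:
\begin{itemize}
\item[(A)] If $z_0$ codes a run in the isolated state and $z_1$ codes an accepting run, then no pattern of $\Pi$ occurs in $z_0{\rhd}z_1{\lhd}$.
\item[(B)] If $z\in(\Gamma\cup\Delta\cup\Theta)^*$ and its projections onto $\Gamma$ and $\Delta$ form a good pair, then some pattern of $\Pi$ occurs in ${\rhd}z{\lhd}$.
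\end{itemize}
(A) is checked by inspection. For (B), suppose no pattern occurs. Since $z$ has no factor $\sigma\sigma$, the first group of patterns forces $z=\tau_1^{n_1}\sigma_1\cdots\tau_l^{n_l}\sigma_l$, where $n_j\geq1$ and $\sigma_j$ is the label of $\tau_j$. Consecutive $\sigma_j$ differ, so consecutive $\tau_j$ differ. The second group then forces $\tau_1\cdots\tau_l$ to be an accepting run. This is impossible for a good pair.

\paragraph{The signature.}
There are agents $c,o_0,o_1,o_2$. For each $\pi\in\Pi$ there are eight further agents $a_\pi,a'_\pi,b_\pi,r_\pi,r'_\pi,m_\pi,n_\pi,x_\pi$. Let $Z$ consist of $c$ and all $a_\pi,a'_\pi,b_\pi,r_\pi,r'_\pi$. The events are the following resolutions.
\begin{itemize}
\item Each $\lambda\in\Lambda$ is an event. Its participants are $c$ and, for each $\pi=(\alpha,\beta,Y)\in\Pi$: the agent $a_\pi$ if $\lambda=\alpha$, the agent $a'_\pi$ if $\lambda=\beta$, and the agent $b_\pi$ if $\lambda\in Y\setminus\{\alpha,\beta\}$. All $x_\pi$ are bystanders. In addition, $o_0$ is a bystander if $\lambda\in I\cup\{\rhd,\lhd\}$, $o_1$ if $\lambda\in\Gamma\cup\{\rhd,\lhd\}$, and $o_2$ if $\lambda\in\Delta\cup\{\rhd,\lhd\}$.
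\item The event $\iota$ has participants $Z$. Its bystanders are $o_0,o_1,o_2$ and all $x_\pi$.
\item The three \emph{probes} $\mu_\pi,\nu_\pi,\rho_\pi$ of $\pi$ have participants $\{m_\pi,a_\pi\}$, $\{n_\pi,b_\pi,r'_\pi\}$ and $\{a'_\pi,r_\pi\}$ respectively. Their bystanders are the $x_{\pi'}$ with $\pi'\neq\pi$.
\end{itemize}
The agents $o_j$ and $x_\pi$ are only ever bystanders, so their views are determined by their initial classes and their logs. The agent $x_\pi$ notices everything except the probes of $\pi$. With distinct variables $p_\pi,q_\pi$, define
\[\theta_\pi=\neg K_{x_\pi}\neg\big(K_{r_\pi}p_\pi\wedge\neg K_{r_\pi}q_\pi\wedge K_{r'_\pi}q_\pi\wedge\neg K_{r'_\pi}p_\pi\big).\]

Let $\M_0$ be the model whose states are all valuations of these variables. In it, $m_\pi$ knows exactly the value of $p_\pi$, $n_\pi$ knows exactly the value of $q_\pi$, $o_1$ knows the state, and all other relations are universal. Let $s_0$ make all the variables true.

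\begin{lemma}\label{lem:probe}
Let $\pi\in\Pi$ and $k=k_0\iota k_1$.
\begin{enumerate}
\item If $k_1\in\Lambda^*$ and $\theta_\pi$ holds at some point $(s,k)$ of any model, then $\pi$ occurs in $k_1$.
\item If $k_1$ contains no $\iota$ and $\pi$ occurs in $k_1$, then $\M_0,s_0,k\models\theta_\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi=(\alpha,\beta,Y)$, and drop the subscript $\pi$. At a resolution, the source of each participant becomes the union of the participants' sources, and all other sources are unchanged. Say that an agent \emph{has} $j$ if $j$ belongs to her source.

(1) The conjunction in $\theta_\pi$ holds at some point with history $k_0'\iota k_1'$, where $k_1'$ is $k_1$ with probes of $\pi$ inserted. By \eqref{eq:facts}, the final sources of $r$ and $r'$ are incomparable under inclusion.

Just after the displayed $\iota$, all members of $Z$ have the same source $S$. The sources of $m$ and $n$ then lie within $S\cup\{m\}$ and $S\cup\{n\}$, since these agents meet only members of $Z$. All participants in $k_1'$ belong to $Z\cup\{m,n\}$. So throughout $k'_1$, the sources of the members of $Z$ lie between $S$ and $S\cup\{m,n\}$. Incomparability thus means that $m,n\notin S$, and that one of $r,r'$ ends with $m$ but not $n$, and the other with $n$ but not $m$.

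In $k_1'$, agent $r'$ takes part only in $\nu$. So $\nu$ occurs, $r'$ ends with $n$ but not $m$, and $r$ ends with $m$ but not $n$. Agent $r$ takes part only in $\rho$, and $a'$ only in $\rho$ and $\beta$. So the final source of $r$ is the source of $c$ just after some occurrence of $\beta$. Since $m$ can spread beyond the agents $m$ and $a$ only through $\alpha$, agent $c$ first obtained $m$ at an earlier occurrence of $\alpha$.

Suppose that $\pi$ does not occur in $k_1$. Then some $\gamma\in Y\setminus\{\alpha,\beta\}$ lies between these two occurrences. At $\gamma$, agent $b$ meets $c$ and obtains $m$. If the last $\nu$ comes after $\gamma$, then $r'$ obtains $m$. If it comes before $\gamma$, then $c$ has $n$ after $\gamma$, and so $r$ obtains $n$. Both are impossible.

(2) Delete all probes of $\pi$ from $k$. Choose an occurrence of $\pi$ in $k_1$. Insert $\mu\nu$ just before its $\alpha$, and $\rho$ just after its $\beta$. The log of $x$ is unchanged. Now $r'$ has $n$ but not $m$. Agent $r$ obtains $m$ through $a$, $c$ and $a'$. She does not obtain $n$, because none of $n,b,r'$ takes part in an event between $\nu$ and $\rho$. Nobody else reads $o_1$, so by \eqref{eq:facts} the conjunction in $\theta_\pi$ holds at $s_0$ with the new history.
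\end{proof}

\paragraph{The reduction.}
For $w\in I^*$ let
\[\chi_w=R_{\iota\rhd w}\,\neg K_{o_0}\neg\,R_\lhd\,D_{\{o_1,o_2\}}\bigvee_{\pi\in\Pi}\theta_\pi .\]

Suppose that $w\in X$. Take a good pair $(u,v)$ such that $u$ projects to $w$. In $\M_0$ we have $(s_0,\iota{\rhd}w)\approx_{o_0}(s_0,\iota{\rhd}uv)$. Any point that $o_1$ and $o_2$ cannot distinguish from $(s_0,\iota{\rhd}uv{\lhd})$ has state $s_0$. Its history contains $\iota,\rhd,\lhd$ exactly once each, in this order, and the part between $\rhd$ and $\lhd$ has projections $u$ and $v$. By (B) and Lemma~\ref{lem:probe}(2), some $\theta_\pi$ holds there. So $\M_0,s_0,\eps\models\chi_w$.

Conversely, suppose that $\chi_w$ holds at some point of some model. Then there is a point $(t,k)$ such that $\lo_{o_0}(k)$ ends with $\iota{\rhd}w$ and $D_{\{o_1,o_2\}}\bigvee_\pi\theta_\pi$ holds at $(t,k{\lhd})$. Write $k=k_0\iota k_1{\rhd}k_2$, where $k_1$ and $k_2$ contain none of $\iota,\rhd,\lhd$. Let $u$ and $v$ be the projections of $k_2$ onto $\Gamma$ and $\Delta$. Then $u$ projects to $w$.

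If $w\notin X$, then $(u,v)$ is not good. Let $z_1$ code an accepting run on an interleaving of $u$ and $v$. Let $z_0$ code the run in the isolated state on the projection of $k_1$ onto $\Gamma\cup\Delta$. Then
\[(t,k{\lhd})\approx_{\{o_1,o_2\}}(t,k_0\iota z_0{\rhd}z_1{\lhd}).\]
By (A) and Lemma~\ref{lem:probe}(1), every $\theta_\pi$ fails at the latter point. This is a contradiction, so $w\in X$.

Hence $\neg\chi_w$ is valid iff it is initially valid iff $w\notin X$. The complement of $X$ is not recursively enumerable, which proves the theorem.\qed

\end{document}
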